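\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Splitting and rectifiability for $\CD^*(K,N)$ spaces]
{Splitting and rectifiability in metric measure spaces with lower Ricci curvature bounds and polyhedral tangents}
\author{Claude}
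\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\CD^*(K,N)$ space is rectifiable, and has a unique tangent cone almost everywhere, on the set of points where at least \emph{one} tangent cone is a polyhedral normed space. The same holds for an open and dense set of norms containing all the polyhedral ones. The space may be branching and collapsed, and $N$ is arbitrary.

The proof rests on substitutes for two theorems of the $\RCD$ theory. The first is a splitting theorem: at almost every point where Cheeger's tangent norm is polyhedral and $n$-dimensional, every tangent cone is bi-Lipschitz to a product $\R^n\times Z$. The second is the lower semicontinuity of the analytic dimension along sequences whose limit admits a submetry onto a polyhedral space.

The rectifiability of general $\CD(K,N)$ spaces remains open.
\end{abstract}

\maketitle

\section{Introduction}

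How much of the geometry of manifolds with a lower Ricci bound follows from the curvature-dimension condition of Lott--Villani \cite{LV} and Sturm \cite{St}? For geometric and functional inequalities, Cavalletti and Mondino \cite{CM} showed that nothing is lost: essentially non-branching spaces satisfying the reduced condition $\CD^*(K,N)$ of Bacher--Sturm \cite{BS} obey them with the sharp smooth constants. Much less is known about the local structure. $\RCD^*(K,N)$ spaces are rectifiable, by Mondino--Naber \cite{MN} after Gigli--Mondino--Rajala \cite{GMR}. These proofs start from Gigli's splitting theorem \cite{Gi}, which already fails in normed spaces. Whether every $\CD(K,N)$ space is rectifiable is one of the main open problems of the theory, see \cite{MMR,MR}.

This note deals with the norms farthest from the Riemannian ones. A finite-dimensional normed space is \emph{polyhedral} if its unit ball is a polytope, as for $\ell^1$ and $\ell^\infty$. Geodesics of such norms branch everywhere, and the pathological examples of Rajala \cite{Ra16} and Magnabosco \cite{Ma} are built from the $\ell^\infty$ norm. No non-branching assumption is made below.

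A $\CD^*(K,N)$ space $(X,\sfd,\mm)$ is covered, up to a null set, by Cheeger charts $(U,\f)$. At almost every $x$ they define a normed space $E_x$, whose dimension $n(x)$ is the \emph{analytic dimension}, see Section \ref{Ss:charts}. We call
$$
\cR:=\Big\{x\in X:\ \liminf_{y\to x}\frac{|\f(y)-\f(x)|}{\sfd(x,y)}>0\Big\}
$$
the \emph{rectifiable part} of $X$; here $\f$ is the chart at $x$. Up to a null set, $\cR$ is a countable union of pieces bi-Lipschitz to subsets of $\R^n$, with $n$ depending on the piece, and $\mm\ll\mathcal H^n$ on each piece. At almost every $x\in\cR$ the only tangent cone is $E_x$ with Lebesgue measure (Lemma \ref{L:R}).

\subsection{Rectifiability}

Magnabosco--Mondino--Rossi \cite{MMR}, as completed by Magnabosco--Rossi \cite{MR}, proved that a $\CD(K,N)$ space is rectifiable if it has unique tangents almost everywhere and $\mm$ has positive and finite $n$-densities for some $n$. Li \cite{Li} proved rectifiability in the non-collapsed case, where the $N$-density is finite. Our main result assumes neither uniqueness nor a density bound. It only needs information along one sequence of scales.

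\begin{theorem}[Theorem \ref{T:main}]\label{T:intromain}
Let $(X,\sfd,\mm)$ satisfy $\CD^*(K,N)$ for some $K\in\R$ and $N\in(1,\infty)$. Then almost every point at which at least one tangent cone is isometric to a polyhedral normed space belongs to $\cR$.

More generally, in each dimension there is an open and dense set of norms, depending only on $N$ and containing all polyhedral norms, for which this holds.
\end{theorem}

The tangent cone need not be known to be normed. Recall that a \emph{submetry} maps each closed ball onto the closed ball with the same radius centered at the image of its center. Let $k(x)$ be the largest dimension of a normed space onto which some tangent cone at $x$ admits a submetry.

\begin{theorem}[Theorem \ref{T:max}]\label{T:intromax}
Almost every point $x$ at which some tangent cone admits a submetry onto a polyhedral space of dimension $k(x)$ belongs to $\cR$. In particular, if at almost every point of $X$ all tangent cones have polyhedral Cheeger norms almost everywhere, then $\mm(X\setminus\cR)=0$.
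\end{theorem}

\subsection{Splitting of tangent cones}

Cheeger--Kleiner--Schioppa \cite{CKS} showed that at almost every $x$ each tangent cone $Y$ admits a submetry onto $E_x$. Their result also holds in Carnot groups and Laakso spaces, which are not products. Under the curvature bound we obtain a product.

\begin{theorem}[Theorem \ref{T:split}]\label{T:introsplit}
Let $(X,\sfd,\mm)$ satisfy $\CD^*(K,N)$. At almost every $x$ such that $E_x$ is polyhedral, every tangent cone is bi-Lipschitz to $E_x\times Z$, where $Z$ is a quasiconvex metric space. The constants depend only on $E_x$ and $N$.
\end{theorem}

\begin{corollary}[Corollary \ref{C:gap}]
At almost every $x\notin\cR$ such that $E_x$ is polyhedral, every tangent cone has topological dimension at least $n(x)+1$. Hence almost every $x$ with $E_x$ polyhedral and $n(x)>N-1$ belongs to $\cR$.
\end{corollary}

The known non-Riemannian splitting theorems under a Ricci bound, due to Ohta \cite{Oh}, concern smooth Finsler manifolds and use the Bochner formula. Here the Laplacian is completely degenerate, so we argue directly from the convexity of the entropy. We show that the translation of $Y$ towards a vertex of the unit ball is a Lipschitz map. To do so we approximate it by optimal plans whose marginals are penalized by their entropy.

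Several ingredients have precedents. Differentiating the entropy at the ends of a geodesic is the classical above-tangent inequality \cite[Chapter 23]{Vi}. Penalized marginals go back to Jordan--Kinderlehrer--Otto \cite{JKO}. Strict convexity of the entropy was used to exclude branching by Rajala--Sturm \cite{RS}. Transport close to a fixed covector of a non-smooth norm is studied in \cite{MR} for Heisenberg groups.

\subsection{Lower semicontinuity of the dimension}

In $\RCD$ spaces the dimension is lower semicontinuous, by Kitabeppu \cite{Ki}. The Hilbertian structure allows one to control scalar products of gradients. We use the Borsuk--Ulam theorem in its place.

\begin{theorem}[Theorem \ref{T:lsc}]
Let $(X_i,\sfd_i,\mm_i,x_i)$ be $\CD^*(K,N)$ spaces converging to a space that admits a submetry onto a $k$-dimensional polyhedral normed space. Then, for every $R>0$, the measure of the set of points of $B_R(x_i)$ with analytic dimension less than $k$ tends to zero.
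\end{theorem}

\begin{remark}
These results fall short of the general rectifiability problem. We do not prove that a normed tangent cone always exists. Nor do we prove that a polyhedral $E_x$ alone forces $x\in\cR$ when $n(x)\le N-1$.
\end{remark}

\section{Prerequisites}

Metric measure spaces are complete, separable and not a single point, and $\mm$ is a Radon measure with full support. We fix $N\in(1,\infty)$. The slope of a locally Lipschitz function is $|\nabla f|(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$. We write $|\cdot|$ for the norms of both $E$ and $E^*$, and $q\cdot v$ for the pairing. For a probability measure $\mu=\rho\,\mm$ we set $\Ent(\mu):=\int\rho\log\rho\,d\mm$. The entropy of any other probability measure is $+\infty$.

\subsection{Geometry of $\CD^*(K,N)$ spaces}\label{Ss:geom}

For the definitions see \cite{St,BS}. The condition $\CD(K,N)$ implies $\CD^*(K,N)$, and the two agree for $K=0$. A $\CD^*(K,N)$ space is proper, geodesic and locally doubling, and it satisfies $\CD(K,\infty)$. For $K=0$ the last condition means that any two measures with finite second moment and finite entropy are joined by a $W_2$-geodesic with
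\begin{equation}\label{E:CD}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1).
\end{equation}
A $\CD(0,N)$ space has Hausdorff dimension at most $N$, and $\mm(B_r(x))/r^N$ is non-increasing in $r$. By Rajala \cite{Ra12},
\begin{equation}\label{E:PI}
\int_{B_r(x)}|f-f_{B_r(x)}|\,d\mm\le 8r\,e^{K^-r^2}\int_{B_{2r}(x)}|\nabla f|\,d\mm .
\end{equation}

We use the following consequences of doubling and \eqref{E:PI}. In (P2) and (P3) the space is $\CD(0,N)$ and $C=C(N)$.
\begin{itemize}
\item[(P1)] $W^{1,2}$ is reflexive, and the slope of a locally Lipschitz function is its minimal weak upper gradient \cite{Ch}. In particular its ascending and descending slopes both equal $|\nabla f|$ almost everywhere.
\item[(P2)] If $f$ is Lipschitz and \eqref{E:PI} holds on all balls with a bounded function $b\ge 0$ in place of $|\nabla f|$, then $|\nabla f|\le Cb$ almost everywhere \cite{FHK}.
\item[(P3)] The variation measure $|Df|$ is lower semicontinuous on open sets under $L^1$-convergence \cite{Mi}. If $|Df|=a\,\mm$ with $a\in L^1_{loc}$, then $f\in W^{1,1}_{loc}$ and its minimal weak upper gradient is at most $Ca$ \cite{HKLL}. Minimal weak upper gradients agree almost everywhere on any set where the functions differ by a constant. If that of $f$ is at most $L$, then $f$ has a $CL$-Lipschitz representative.
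\end{itemize}

\subsection{Convergence}

Convergence of spaces is meant in the pointed measured Gromov--Hausdorff sense, and is realized in a common metric space. Normalized pointed $\CD^*(K,N)$ spaces form a compact class. A \emph{tangent cone} at $x$ is a limit of $(X,\sfd/r_i,\mm/\mm(B_{r_i}(x)),x)$ with $r_i\to0$. It is a $\CD(0,N)$ space.

If $X_i\to Y$, we write $f_i\to f$ when the $f_i$ are equi-Lipschitz and $f_i(y_i)\to f(y)$ whenever $y_i\to y$. By McShane's theorem, every $L$-Lipschitz function on $Y$ is such a limit of $L$-Lipschitz functions. A \emph{test function} is a Lipschitz function with compact support. For test functions, $\zeta_i\to\zeta$ also requires the supports to be uniformly bounded.

\begin{lemma}\label{L:mosco}
Let $X_i\to Y$ be $\CD^*(K,N)$ spaces, let $f_i\to f$, and let $\zeta_i\to\zeta$ be test functions. Then
$$
\int\zeta^2|\nabla f|^2\,d\mm\le\liminf_{i\to\infty}\int\zeta_i^2|\nabla f_i|^2\,d\mm_i .
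$$
\end{lemma}

\begin{proof}
Cheeger energies Mosco-converge along converging $\CD(K,\infty)$ spaces \cite[Theorem 6.8]{GMS}. With (P1), this gives $\int|\nabla h|^2d\mm\le\liminf\int|\nabla h_i|^2d\mm_i$ for test functions $h_i\to h$. Take $h_i=\zeta_i\,\mathrm{dist}(f_i,\ve\mathbb Z)$. Its slope differs from $|\zeta_i||\nabla f_i|$ by at most $\ve|\nabla\zeta_i|$, and the same holds in the limit. Let $\ve\to0$.
\end{proof}

\subsection{Charts and their blow-ups}\label{Ss:charts}

A \emph{chart} is a Borel set $U$ with a Lipschitz map $\f:X\to\R^n$ such that every Lipschitz $f$ has, at almost every $x\in U$, a unique covector $df(x)$ with
$$
f(y)-f(x)=df(x)\cdot(\f(y)-\f(x))+o(\sfd(x,y)).
$$
By Cheeger \cite{Ch}, countably many disjoint charts cover almost all of $X$. The formula $|q|_x:=|\nabla(q\cdot\f)|(x)$ defines a norm on covectors, and $|\nabla f|=|df|_x$ almost everywhere. The space $E_x$ is $\R^n$ with the dual norm, and $n(x):=n$.

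We may assume that $\f:X\to E_x$ is $C(n)$-Lipschitz for all $x\in U$. To arrange this, split $U$ into pieces on which the norms are comparable up to a factor $2$ and $\f$ is $4$-Lipschitz, and extend $\f$ from each piece.

For a $1$-Lipschitz map $\f:Y\to E$ and $v\in E$, consider the closed set
$$
R_v:=\{(x,y)\in Y\times Y:\ \f(y)-\f(x)=v,\ \sfd(x,y)=|v|\}.
$$
We call $\f$ a \emph{measured submetry} if every $R_v$ carries a Radon measure with both marginals equal to $\mm$. Such a map is a submetry, since $Y$ is proper and $\mm$ has full support. The notion is stable under convergence. Note also that an injective submetry is an isometry.

A \emph{blow-up} at $x\in U$ is a tangent cone together with a limit of the maps $(\f-\f(x))/r_i$, regarded as maps into $E_x$. Every tangent cone is part of a blow-up.

\begin{theorem}[{\cite[Theorem 1.11]{CKS}}]\label{T:CKS}
At almost every $x$, every blow-up $Y\to E_x$ is a measured submetry.
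\end{theorem}

More precisely, \cite{CKS} represents the measure of $Y$ as a superposition of arclength measures on lines that project with any prescribed unit velocity. Shifting along these lines gives the measure on $R_v$.

\begin{lemma}\label{L:R}
Up to a null set, $\cR$ is a countable union of Borel sets on each of which a chart $\f$ is bi-Lipschitz and $\mm\ll\mathcal H^n$. At almost every $x\in\cR$ the only tangent cone is $E_x$ with normalized Lebesgue measure.
\end{lemma}

\begin{proof}
Take the points $x\in U$ such that $|\f(y)-\f(x)|\ge\sfd(x,y)/j$ whenever $\sfd(x,y)<1/j$, and cut this set into pieces of diameter less than $1/j$. Absolute continuity follows from $\f_\sharp(\mm\llcorner_U)\ll\mathcal L^n$, proved in \cite{DMR}. At a density point of a piece every blow-up is injective. By Theorem \ref{T:CKS} it is then an isometry, and the limit measure is translation invariant.
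\end{proof}

\section{Calculus on tangent cones}

The analytic dimension of a tangent cone could a priori exceed $n(x)$. In this section we show that the vertices and facets of the unit ball of $E_x$ nevertheless control the slopes of functions on the cone.

\begin{definition}\label{D:E}
Let $E$ be a finite-dimensional normed space. An \emph{$E$-space} is a pointed space $(Y,\sfd,\mm,o)$ with a measured submetry $\f:Y\to E$, $\f(o)=0$, having the following property. There are $\CD^*(K_i,N)$ spaces $(X_i,x_i)\to(Y,o)$ with $K_i\to0$, and charts $(U_i,\f_i)$ with values in $E$, such that $\f_i\to\f$ and, for all $R>0$:
\begin{itemize}
\item[(i)] $\mm_i(B_R(x_i)\setminus U_i)\to0$, and the norms $|\cdot|_x$ converge to the norm of $E^*$ uniformly for $x\in U_i$;
\item[(ii)] $\int_{U_i}df\,d\mm_i\to0$, uniformly over $1$-Lipschitz $f$ supported in $B_R(x_i)$.
\end{itemize}
\end{definition}

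This class is invariant under multiplying $\sfd$ and $\f$ by the same positive constant.

\begin{lemma}\label{L:blow}
At almost every point $x$ of a $\CD^*(K,N)$ space, every blow-up is an $E_x$-space.
\end{lemma}

\begin{proof}
We use Theorem \ref{T:CKS}. Property (i) holds, with suitable $U_i\subset U$, at density points of $U$ where the norm is approximately continuous.

For (ii), fix $v\in\R^n$, $\ve>0$ and a ball $B_0$. Let $A$ be the set of $x\in U\cap B_0$ that are centers of arbitrarily small closed balls $B$ supporting a $1$-Lipschitz function $f_B$ with $\int_Udf_B\cdot v\,d\mm\ge\ve\,\mm(B)$. By Vitali's theorem, almost all of $A$ is covered by disjoint such balls of radius less than $1/j$. The sum $f_j$ of the corresponding functions is $2$-Lipschitz and tends to $0$ uniformly. By (P1) it tends to $0$ weakly in $W^{1,2}$. But $\int_Udf_j\cdot v\,d\mm$ is at least $\ve$ times the outer measure of $A$. Hence $A$ is null. Countably many $v,\ve,B_0$ suffice.
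\end{proof}

We call $x$ \emph{regular} if it is a density point of its chart and satisfies the conclusion of Lemma \ref{L:blow}.

\begin{proposition}\label{P:calc}
On an $E$-space $Y$ there are operators $D_v$, $v\in E$, from locally Lipschitz functions to $L^\infty_{loc}(\mm)$, with the following properties. All inequalities hold almost everywhere.
\begin{itemize}
\item[(a)] $D_vf$ is bilinear in $(v,f)$ and obeys the Leibniz and chain rules. Moreover $D_v(q\cdot\f)=q\cdot v$, $|D_vf|\le|v||\nabla f|$, and $\int D_v\zeta\,d\mm=0$ for every test function $\zeta$.
\item[(b)] Let $|e|=1$, and suppose that $|p+q|=1+q\cdot e$ for all $q\in E^*$ with $|q|\le a$. Then every $a$-Lipschitz function $g$ satisfies
$$
|\nabla(p\cdot\f+g)|^2\le1+2D_eg+a^2 .
$$
\item[(c)] Let $F=\{|v|\le1,\ p_0\cdot v=1\}$, with $|p_0|=1$, be a facet of the unit ball, and let $\bar v$ lie in its relative interior. There is $C_1=C_1(E,F,\bar v,N)$ such that every locally Lipschitz $f$ satisfies
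$$
|\nabla(f-p_0\cdot\f)|\le C_1\big(|\nabla f|-D_{\bar v}f\big)+C_1\big||\nabla f|-1\big| .
$$
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1: construction.} Fix a non-principal ultrafilter. Given a Lipschitz $f$, choose $f_i\to f$, and let $(D_vf)\,\mm$ be the weak limit of $(df_i\cdot v)\,\mm_i\llcorner_{U_i}$ along the ultrafilter. If $f_i\to0$ and $\zeta_i\to\zeta$ are test functions, then (ii) applied to $\zeta_if_i$ gives $\int_{U_i}\zeta_i\,df_i\,d\mm_i\to0$. So $D_vf$ does not depend on the choice of the $f_i$. The identities in (a) pass to the limit, and $|D_vf|\le L|v|$ if $f$ is $L$-Lipschitz.

{\bf Step 2: locality.} Put $\theta_\ve(t)=\ve\arctan(t/\ve)$. For a test function $\zeta$,
$$
\int\zeta\,\theta_\ve'(f)D_vf\,d\mm=-\int\theta_\ve(f)D_v\zeta\,d\mm\longrightarrow0\qquad\text{as }\ve\to0 .
$$
Hence $D_vf=0$ almost everywhere on $\{f=0\}$, and $D_v$ extends to locally Lipschitz functions.

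Given $f$ and $\ve>0$, the space $Y$ is a countable union of Borel sets $A$ such that $f|_A$ is $L_A$-Lipschitz and $L_A\le|\nabla f|+\ve$ on $A$. Replace $f$ by an $L_A$-Lipschitz extension of $f|_A$. This changes neither $D_vf$ nor $|\nabla(f-p_0\cdot\f)|$ almost everywhere on $A$. It follows that $|D_vf|\le|v||\nabla f|$.

{\bf Step 3: proof of (b).} Choose $a$-Lipschitz functions $g_i\to g$. On $U_i$, property (i) gives
$$
|\nabla(p\cdot\f_i+g_i)|^2=(1+dg_i\cdot e)^2+o(1)\le1+2\,dg_i\cdot e+a^2+o(1).
$$
Outside $U_i$ the slope is bounded. Lemma \ref{L:mosco} gives the claim.

{\bf Step 4: proof of (c).} Let $q\in E^*$ and $t=q\cdot\bar v$. The covector $q-tp_0$ vanishes at $\bar v$, and $F$ spans $E$. Hence there is $c_0>0$, independent of $q$, with
$$
|q|\ge\max_{v\in F}q\cdot v\ge t+c_0|q-tp_0| .
$$
Put $C_0=1+1/c_0$ and $\Theta(s)=C_0s+|s-1|$, which is increasing. Then
$$
|q-p_0|\le|q-tp_0|+(|q|-t)+\big||q|-1\big|\le\Theta(|q|)-C_0\,q\cdot\bar v .
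$$
Let $f_i\to f$ be $L$-Lipschitz. On $U_i$ we get $|\nabla(f_i-p_0\cdot\f_i)|\le\Theta(L)-C_0\,df_i\cdot\bar v+o(1)$. Passing to the limit in \eqref{E:PI} and using (P2),
$$
|\nabla(f-p_0\cdot\f)|\le C(N)\big(\Theta(L)-C_0D_{\bar v}f\big).
$$
By Step 2 we may replace $L$ by $|\nabla f|$.
\end{proof}

\section{The splitting theorem}

In this section $E$ is polyhedral and $Y$ is an $E$-space.

\begin{theorem}\label{T:flow}
For every vertex $e$ of the unit ball of $E$ there is a one-parameter group $(\Phi_t)_{t\in\R}$ of measure-preserving homeomorphisms of $Y$ such that
$$
\f(\Phi_tx)=\f(x)+te,\qquad\sfd(x,\Phi_tx)=|t|,\qquad\sfd(\Phi_tx,\Phi_ty)\le C\,\sfd(x,y),
$$
where $C$ depends only on $E$ and $N$.
\end{theorem}

Fix a facet $F$ containing $e$, and let $p_0,\bar v$ be as in Proposition \ref{P:calc}(c). Since $e$ is a vertex, there are $p_1\in E^*$ and $c\in(0,1]$ with $|p_1|=p_1\cdot e=1$ and $|p_1+q|=1+q\cdot e$ for $|q|\le c$. For $\kappa\in(0,1)$ put
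$$
p:=(1-\kappa)p_0+\kappa p_1,\qquad u:=p\cdot\f .
$$
Then $p\cdot e=1$, and convexity of the norm gives
\begin{equation}\label{E:p}
|p+q|=1+q\cdot e\qquad\text{for }|q|\le\kappa c .
\end{equation}
So perturbations of $p$ of size $\kappa c$ still select the vertex $e$, while $p$ stays within $2\kappa$ of the normal to $F$.

\subsection{A penalized transport problem}

Call $g:Y\to\R$ \emph{admissible} if it is $c$-Lipschitz and $\liminf_{x\to\infty}g(x)/\sfd(o,x)>0$. For such $g$ and $T>0$ define
$$
s_T(x,y):=\frac{\sfd(x,y)^2}{2T}+\frac T2-u(y)+u(x)\ \ge\ \frac{(\sfd(x,y)-T)^2}{2T},
$$
$$
\cJ_T(\pi):=\int\Big(g(x)+\frac{s_T(x,y)}\kappa\Big)d\pi+\Ent(\mu_0)+\Ent(\mu_1).
$$
Here $\pi$ is a probability measure on $Y\times Y$ whose marginals $\mu_0,\mu_1$ have finite first moment. Let $J_T$ be the infimum of $\cJ_T$, and put
$$
M:=\int e^{-g/2}d\mm,\qquad\rho_*:=e^{-g/2}/M,\qquad J_*:=-2\log M .
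$$
Then $J_*$ is the minimum of $\int g\,d\mu+2\Ent(\mu)$, attained at $\mu=\rho_*\mm$.

Let $\Pi$ be any measure on $R_{Te}$ with both marginals $\mm$, and let $\pi_*:=\rho_*(x)\,\Pi$. The second marginal of $\pi_*$ has density $\hat\rho(y)=\int\rho_*\,d\Pi_y$, where $\Pi_y$ is the conditional law of $x$ given $y$. Since $s_T=0$ on $R_{Te}$, Jensen's inequality gives
\begin{equation}\label{E:jensen}
J_T\le\cJ_T(\pi_*)=J_*+\Ent(\hat\rho\,\mm)-\Ent(\rho_*\mm)\le J_* .
\end{equation}

\begin{lemma}\label{L:min}
The functional $\cJ_T$ has a minimizer $\pi$. Its marginals $\mu_j=\rho_j\mm$ have finite moments of all orders. The functions $\log\rho_j$ are locally Lipschitz, and their slopes grow at most linearly. For a suitable constant $b$, the functions
$$
\psi_0:=u+\kappa g+\kappa\log\rho_0,\qquad\psi_1:=u-\kappa\log\rho_1+b
$$
satisfy
\begin{equation}\label{E:pot}
\psi_1(y)\le\psi_0(x)+\frac{\sfd(x,y)^2}{2T}\qquad\text{for all }x,y,
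\end{equation}
with equality almost everywhere for every $W_2$-optimal plan from $\mu_0$ to $\mu_1$. The plan $\pi$ is one of these.
\end{lemma}

\begin{proof}
In this proof constants may depend on all the data.

{\bf Step 1: existence.} For some $\ve>0$,
\begin{equation}\label{E:coer}
g(x)+\frac{(\sfd(x,y)-T)_+^2}{4T}\ge2\ve\big(\sfd(o,x)+\sfd(o,y)\big)-C .
\end{equation}
Let $\mathfrak n$ be the probability measure proportional to $e^{-\ve\sfd(o,\cdot)}\mm$. Up to a constant, $\Ent(\mu)$ is the relative entropy with respect to $\mathfrak n$ minus $\ve\int\sfd(o,\cdot)\,d\mu$. So $\cJ_T$ is the sum of two relative entropies and the integral of a continuous function growing at least linearly. Hence it is lower semicontinuous and has tight sublevels, and a minimizer $\pi$ exists.

{\bf Step 2: first variation.} Let $\gamma$ be the normalized restriction of $\mm\otimes\mm$ to a product of two balls. The right derivative of $\cJ_T((1-t)\pi+t\gamma)$ at $t=0$ is non-negative. Thus $\log\rho_j\in L^1_{loc}$, and the $\gamma$-average of
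$$
G(x,y):=\log\rho_0(x)+\log\rho_1(y)+g(x)+s_T(x,y)/\kappa
$$
is at least $\int G\,d\pi=J_T$. Therefore $G\ge J_T$ at all pairs of Lebesgue points, and $G=J_T$ holds $\pi$-almost everywhere.

With $b=\kappa J_T-T/2$, this is \eqref{E:pot} at pairs of Lebesgue points, with equality $\pi$-almost everywhere. Both densities are positive almost everywhere. So, after changes on null sets,
\begin{equation}\label{E:conj}
\psi_1(y)=\inf_x\Big(\psi_0(x)+\frac{\sfd(x,y)^2}{2T}\Big),\qquad
\psi_0(x)=\sup_y\Big(\psi_1(y)-\frac{\sfd(x,y)^2}{2T}\Big).
\end{equation}

{\bf Step 3: growth.} For each $j$, every ball $B_1(z)$ contains points where
$$
\rho_j\le\mm(B_1(z))^{-1}\le C(1+\sfd(o,z))^N .
$$
Using these points in \eqref{E:conj} gives $\psi_1\le C(1+\sfd(o,\cdot))$ and $\psi_0\ge-C(1+\sfd(o,\cdot))$. By \eqref{E:conj} again, $|\psi_j|\le C(1+\sfd(o,\cdot))$. Consequently the extrema in \eqref{E:conj} at a point $z$ may be restricted to distance $C(1+\sfd(o,z))$ from $z$. This gives the bound on the slopes.

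Finally, by $G=J_T$ and the Cauchy--Schwarz inequality,
$$
\int_{B_R(o)\times B_R(o)}e^{(g+s_T/\kappa-J_T)/2}\,d\pi=\int_{B_R(o)\times B_R(o)}\frac{d\pi}{\sqrt{\rho_0(x)\rho_1(y)}}\le\mm(B_R(o)).
$$
With \eqref{E:coer} and polynomial volume growth, this shows that $\pi$ has exponential tails. The last two assertions follow by integrating \eqref{E:pot}.
\end{proof}

The next proposition is the main estimate.

\begin{proposition}\label{P:key}
In the setting of Lemma \ref{L:min},
\begin{equation}\label{E:energy}
\int\Big[\big(|\nabla\psi_1|-1\big)^2+2\big(|\nabla\psi_1|-D_e\psi_1\big)\Big]d\mu_1\le\kappa^2,
\end{equation}
and
\begin{equation}\label{E:lower}
J_T\ge J_*-\kappa T/2 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: convexity of the entropy.} Let $\nu$ be an optimal measure on geodesics from $\mu_0$ to $\mu_1$ for which \eqref{E:CD} holds. Put $\sigma(\gamma):=\sfd(\gamma_0,\gamma_1)/T$ and $S:=\int\sigma^2d\nu$. Adding \eqref{E:CD} at $t$ and $1-t$, and using $\Ent(\mu)\ge\int\log\rho_j\,d\mu$, we get
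\begin{equation}\label{E:tangent}
\int\big[\log\rho_0(\gamma_t)-\log\rho_0(\gamma_0)+\log\rho_1(\gamma_{1-t})-\log\rho_1(\gamma_1)\big]\,d\nu\le0 .
\end{equation}
By \eqref{E:pot} and its equality case, both $\psi_0(\gamma_t)-\psi_0(\gamma_0)$ and $\psi_1(\gamma_1)-\psi_1(\gamma_{1-t})$ are at least $(2t-t^2)T\sigma^2/2$. Put $\ell:=|\nabla(u+\kappa g)|$ and recall that $u$ is $1$-Lipschitz. For $\nu$-almost every $\gamma$,
\begin{align*}
\liminf_{t\downarrow0}\frac{\kappa}{tT}\big[\log\rho_0(\gamma_t)-\log\rho_0(\gamma_0)\big]&\ge\sigma^2-\sigma\ell(\gamma_0)\ge\frac{\sigma^2-\ell(\gamma_0)^2}2,\\
\liminf_{t\downarrow0}\frac{\kappa}{tT}\big[\log\rho_1(\gamma_{1-t})-\log\rho_1(\gamma_1)\big]&\ge\sigma^2-\sigma\ge\frac{\sigma^2-1}2 .
\end{align*}
Lemma \ref{L:min} provides an integrable bound for these quotients, so Fatou's lemma applies in \eqref{E:tangent}. By \eqref{E:p} and Proposition \ref{P:calc}(b),
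\begin{equation}\label{E:S1}
S\le\frac12+\frac12\int\ell^2d\mu_0\le1+A+\frac{\kappa^2}2,\qquad A:=\kappa\int D_eg\,d\mu_0 .
\end{equation}

{\bf Step 2: elimination of the linear term.} By \eqref{E:pot}, the descending slope of $\psi_0$ at $\gamma_0$ and the ascending slope of $\psi_1$ at $\gamma_1$ are at most $\sigma$. So (P1) gives $\int|\nabla\psi_j|^2d\mu_j\le S$ for $j=0,1$.

The functions $\rho_j$ and $|\nabla\rho_j|$ are integrable. Hence Proposition \ref{P:calc}(a) and a cut-off argument give $\int D_v\rho_j\,d\mm=0$. It follows that
$$
\int D_e\psi_0\,d\mu_0=1+A,\qquad\int D_e\psi_1\,d\mu_1=1 .
$$
Since $|\nabla\psi_0|^2\ge2D_e\psi_0-1$, we get $S\ge1+2A$. Together with \eqref{E:S1} this yields
\begin{equation}\label{E:S2}
S\le1+\kappa^2 .
\end{equation}
The left-hand side of \eqref{E:energy} equals $\int|\nabla\psi_1|^2d\mu_1-1\le S-1$. This proves \eqref{E:energy}.

{\bf Step 3: varying the time.} For $0<t<T$, use $\pi$ as a competitor for $\cJ_t$. Since $\int\sfd^2d\pi=ST^2$, \eqref{E:S2} gives
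$$
J_t\le J_T+\frac{T-t}{2\kappa}\Big((1+\kappa^2)\frac Tt-1\Big).
$$
This holds for every pair of times. Summing over finer and finer partitions of $[t,T]$, we find $J_t\le J_T+\kappa(T-t)/2$.

It remains to show that $\liminf_{t\to0}J_t\ge J_*$. Let $\pi^t$ minimize $\cJ_t$. We have $J_t\le J_*$ and $s_t/(2\kappa)\ge(\sfd-T)_+^2/(4T)$. By \eqref{E:coer}, the measures $\pi^t$ are tight and the integrals $\int s_t\,d\pi^t$ are bounded. Hence $\int(\sfd-t)^2d\pi^t\to0$, and every limit plan is concentrated on the diagonal. Let $\mu$ be its marginal. Replace $s_t/\kappa$ by the smaller function $(\sfd-T)_+^2/(4T)$, which vanishes on the diagonal. Lower semicontinuity then gives, along the chosen sequence,
$$
\liminf J_t\ge\int g\,d\mu+2\Ent(\mu)\ge J_* . \qedhere
$$
\end{proof}

\subsection{Lipschitz translations}

\begin{proof}[Proof of Theorem \ref{T:flow}]
Fix $T>0$ and $\Pi$ as above. The letter $C$ denotes constants depending only on $E$ and $N$.

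{\bf Step 1: $\Pi$ is induced by a map.} The value $\cJ_T(\pi_*)$ does not depend on $\kappa$. By \eqref{E:jensen} and \eqref{E:lower} it equals $J_*$. So equality holds in Jensen's inequality, which means that $\rho_*(x)=\hat\rho(y)$ for $\Pi$-almost every $(x,y)$.

Apply this to $g=c\,\sfd(z,\cdot)$, with $z$ in a countable dense set. It follows that $\Pi_y$ is a Dirac mass $\delta_{\Psi(y)}$ for almost every $y$. The map $\Psi$ preserves $\mm$, moves almost every point by the distance $T$, and satisfies $\hat\rho=\rho_*\circ\Psi$ for every admissible $g$.

The same argument for the vertex $-e$ and the transpose of $\Pi$ shows that $\Psi$ is essentially invertible. Applied to the average of two choices of $\Pi$, it shows that $\Pi$ is unique.

{\bf Step 2: convergence as $\kappa\to0$.} Fix an admissible $g$, and let $\pi$ be the minimizer. By \eqref{E:lower}, convexity and Pinsker's inequality,
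$$
J_*-\frac{\kappa T}2\le\cJ_T\Big(\frac{\pi+\pi_*}2\Big)\le J_*-\frac18\|\rho_1-\hat\rho\|_{L^1}^2 .
$$
Hence $\rho_1\to\hat\rho$ in $L^1(\mm)$.

{\bf Step 3: a one-sided bound on the variation.} Put $\xi:=e-\bar v$ and
$$
\alpha:=\frac{\big||\nabla\psi_1|-1\big|}\kappa,\qquad\beta:=\frac{|\nabla\psi_1|-D_e\psi_1}\kappa\ge0 .
$$
By \eqref{E:energy}, $\int\alpha^2d\mu_1\le1$ and $\int\beta\,d\mu_1\le\kappa$. We have $|p-p_0|\le2\kappa$ and $p\cdot\xi=\kappa\,p_1\cdot\xi\le2\kappa$. Moreover
$$
|\nabla\psi_1|-D_{\bar v}\psi_1=\kappa\beta+p\cdot\xi-\kappa D_\xi\log\rho_1 .
$$
Since $\kappa|\nabla\log\rho_1|\le|\nabla(\psi_1-p_0\cdot\f)|+2\kappa$, Proposition \ref{P:calc}(c) gives
$$
|\nabla\rho_1|\le-C_1D_\xi\rho_1+C\rho_1(1+\alpha+\beta).
$$
Integrate this over $Y$, and also against a test function $\zeta\ge0$. Letting $\kappa\to0$ and using Step 2, we obtain
\begin{gather}
|D\hat\rho|(Y)\le C,\label{E:BV}\\
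\int\zeta\,d|D\hat\rho|\le C_1\int\hat\rho\,D_\xi\zeta\,d\mm+C\Big(\int\zeta^2\hat\rho\,d\mm\Big)^{1/2}.\label{E:oneside}
\end{gather}
The constants depend neither on $g$ nor on $T$.

{\bf Step 4: there is no singular part.} Let $h$ be Lipschitz and let $B$ be a ball. Let $B'$ be the concentric ball whose radius is larger by $T$. For small $\ve>0$ there are admissible functions $g^\pm$ with $e^{-g^\pm/2}=1\pm\ve h$ on $B'$. Indeed, extend $-2\log(1\pm\ve h)$ from $B'$ to a bounded $c/2$-Lipschitz function, and add $\frac c2\,\mathrm{dist}(\cdot,B')$.

On $B$ the corresponding densities are $\hat\rho^\pm=(1\pm\ve\,h\circ\Psi)/M^\pm$. Take $\zeta$ supported in $B$, multiply the two instances of \eqref{E:oneside} by $M^\pm$, and add them. The terms containing $D_\xi\zeta$ sum to $2C_1\int D_\xi\zeta\,d\mm=0$. Thus $\int\zeta\,d|D(h\circ\Psi)|$ is bounded by a multiple of $\|\zeta\|_{L^2(\mm)}$, and the multiple does not depend on $\zeta$. Therefore $|D(h\circ\Psi)|\ll\mm$. By (P3), $h\circ\Psi\in W^{1,1}_{loc}$. We denote its minimal weak upper gradient by $G_h$.

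{\bf Step 5: the Lipschitz bound.} Let $h$ be $1$-Lipschitz and $z\in Y$. Choose a $3$-Lipschitz function $\eta$, with $|\eta|\le2$, that vanishes outside $B_2(z)$ and equals $h-h(z)$ on $B_1(z)$. Let $\omega:=e^{-c\,\sfd(z,\cdot)/4}$. For $\ve=\ve(c)>0$ small, both $-2\log\omega$ and $-2\log(\omega+\ve\eta)$ are admissible. By volume comparison, their normalizing constants $M$ are at most $C\mm(B_1(z))$.

Applying \eqref{E:BV} to both and subtracting the two functions gives $|D(\eta\circ\Psi)|(Y)\le C\mm(B_1(z))$. By Step 4 and (P3),
$$
\int_{\Psi^{-1}(B_r(z))}G_h\,d\mm\le C\,\mm(B_r(z))
$$
holds for $r=1$. By scaling it holds for all $r>0$, because $C$ does not depend on $T$. The Lebesgue differentiation theorem, applied to $G_h\circ\Psi^{-1}$, gives $G_h\le C$. So $h\circ\Psi$ has a $C$-Lipschitz representative. Taking countably many distance functions $h$, we conclude that $\Psi$ has a $C$-Lipschitz representative.

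{\bf Step 6: conclusion.} The same holds for the inverse $\Phi_T$ of $\Psi$, by using $-e$. So $\Phi_T$ is a bi-Lipschitz measure-preserving homeomorphism, and its graph lies in the closed set $R_{Te}$. For $s,t>0$, the map $\Phi_s\circ\Phi_t$ preserves $\mm$ and has graph in $R_{(s+t)e}$. By the uniqueness in Step 1 it equals $\Phi_{s+t}$. Set $\Phi_0=\mathrm{id}$ and $\Phi_{-t}=\Phi_t^{-1}$.
\end{proof}

Choose a basis $e_1,\dots,e_n$ of $E$ consisting of vertices, with flows $\Phi^1,\dots,\Phi^n$. For $v=\sum v_je_j$ put
\begin{equation}\label{E:Phi}
\Phi_v:=\Phi^1_{v_1}\circ\dots\circ\Phi^n_{v_n}.
\end{equation}
Each $\Phi_v$ preserves $\mm$, and $\f\circ\Phi_v=\f+v$. Both $\Phi_v(y)$ and $\Phi_v^{-1}(y)$ are Lipschitz in $(v,y)$.

\begin{theorem}\label{T:split}
Let $E$ be polyhedral, let $Y$ be an $E$-space, and put $Z:=\f^{-1}(0)$. Then $(v,z)\mapsto\Phi_v(z)$ is a $C$-bi-Lipschitz homeomorphism from $E\times Z$ onto $Y$, under which $\f$ becomes the first projection. The space $Z$ is $C$-quasiconvex. Here $C=C(E,N)$.
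\end{theorem}

\begin{proof}
The inverse is $y\mapsto(\f(y),\Phi_{\f(y)}^{-1}(y))$. Its second component is a Lipschitz retraction of the geodesic space $Y$ onto $Z$.
\end{proof}

Together with Lemma \ref{L:blow}, this proves Theorem \ref{T:introsplit}.

\section{Lower semicontinuity of the analytic dimension}

\begin{theorem}\label{T:lsc}
Let $E$ be polyhedral of dimension $k$. There is $C=C(E)$ with the following property. Let $X_i\to Y$ be $\CD^*(K,N)$ spaces, with analytic dimensions $n_i(\cdot)$. Let $\eta\in[0,1]$, and let $\chi:Y\to E$ be a $(1+\eta)$-Lipschitz map with $|\nabla(q\cdot\chi)|\ge|q|$ for all $q\in E^*$. Then, for test functions $\zeta_i\to\zeta$,
$$
\limsup_{i\to\infty}\int_{\{n_i<k\}}\zeta_i^2\,d\mm_i\le C\eta\int\zeta^2\,d\mm .
$$
If $\chi$ is a submetry, this applies with $\eta=0$.
\end{theorem}

\begin{proof}
The unit sphere $\Sigma$ of $E^*$ is the boundary of a symmetric polytope. Triangulate it by barycentric subdivision. For each vertex $p$ of the triangulation choose $(1+\eta)$-Lipschitz functions $u_i^p\to p\cdot\chi$, with $u_i^{-p}=-u_i^p$. Extend $q\mapsto u_i^q$ affinely to each simplex.

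Every $u_i^q$ is $(1+\eta)$-Lipschitz and converges to $q\cdot\chi$. Since the simplices lie in $\Sigma$, the limit has slope at least $1$. By Lemma \ref{L:mosco},
$$
\limsup_{i\to\infty}\int\zeta_i^2\big((1+\eta)^2-|\nabla u_i^q|^2\big)d\mm_i\le3\eta\int\zeta^2d\mm .
$$
The integrand is non-negative, so
\begin{equation}\label{E:markov}
\limsup_{i\to\infty}\int_{\{|\nabla u_i^q|\le1/2\}}\zeta_i^2\,d\mm_i\le4\eta\int\zeta^2d\mm .
\end{equation}
The Lipschitz constant of $u_i^q-u_i^{q'}$ is at most $\Lambda|q-q'|$, with $\Lambda=\Lambda(E)$. Fix a finite $1/(2\Lambda)$-net $Q\subset\Sigma$.

Let $x\in X_i$ be a point with $n_i(x)<k$ at which the finitely many functions $u_i^p$ are differentiable. The map $q\mapsto du_i^q(x)$ is odd and continuous from $\Sigma\cong S^{k-1}$ to a space of dimension at most $k-1$. By the Borsuk--Ulam theorem it has a zero. Hence $|\nabla u_i^q|(x)\le1/2$ for some $q\in Q$. Summing \eqref{E:markov} over $Q$ proves the claim.
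\end{proof}

\section{Rectifiability}

We say that $E'$ is \emph{$\eta$-close} to $E$ if there is a linear isomorphism $\iota:E'\to E$ with $|v|\le|\iota v|\le(1+\eta)|v|$.

\subsection{From one sequence of scales to all scales}

\begin{proposition}\label{P:prop}
For every polyhedral $E$ there is $\eta=\eta(E,N)>0$ such that the following holds. Let $x$ be a regular point of a $\CD^*(K,N)$ space, with $E_x$ being $\eta$-close to $E$. If one blow-up at $x$ is an isometry onto $E_x$, then $x\in\cR$.
\end{proposition}

\begin{proof}
For a pointed proper geodesic space $(Y,o)$ with a Lipschitz map $\f$ into a normed space, put
$$
\delta(r):=\frac1r\max_{\sfd(o,y)\le r}\big(\sfd(o,y)-|\f(y)-\f(o)|\big).
$$
This function is continuous in $r>0$. It converges locally uniformly when the spaces and the maps converge.

{\bf Step 1.} Suppose that $x\notin\cR$ and that the blow-up along $s_i\to0$ is an isometry. Consider $\delta$ for the chart $\f:(X,x)\to E_x$. Then $\limsup_{r\to0}\delta(r)\ge1$, whereas $\delta(\theta s_i)\to0$ locally uniformly in $\theta>0$.

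Let $r_i$ be the first radius larger than $s_i$ with $\delta(r_i)=1/2$. Then $r_i\to0$, and $\delta\le1/2$ on $[\theta_is_i,r_i]$ for some $\theta_i\to0$. So a blow-up along $r_i$ satisfies
\begin{equation}\label{E:delta}
\delta(1)=\tfrac12,\qquad\delta(r)\le\tfrac12\quad\text{for }0<r\le1 .
\end{equation}

{\bf Step 2.} Suppose that the proposition fails for $\eta=1/j$, for every $j$. We obtain $E_j$-spaces satisfying \eqref{E:delta}, where the norms of $E_j$ converge to that of $E$. The approximating charts have a common Lipschitz bound, by Section \ref{Ss:charts}. So by compactness and a diagonal choice in Definition \ref{D:E}, a subsequence converges to an $E$-space $Y$ satisfying \eqref{E:delta}.

A point $z\in Z=\f^{-1}(0)$ with $0<\sfd(o,z)\le1$ would give $\delta(\sfd(o,z))=1$. Hence $o$ is isolated in $Z$. By Theorem \ref{T:split} the space $Z$ is connected, so $Z=\{o\}$ and $\f$ is injective. Then $\f$ is an isometry and $\delta\equiv0$, contradicting \eqref{E:delta}.
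\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{T:main}
For every polyhedral $E$ there is $\eta=\eta(E,N)>0$ such that the following holds. Let $x$ be a regular point of a $\CD^*(K,N)$ space. If some tangent cone at $x$ is isometric to a normed space $E'$ that is $\eta$-close to $E$, then $E_x$ is isometric to $E'$ and $x\in\cR$.
\end{theorem}

Polyhedral norms are dense among all norms, so Theorem \ref{T:intromain} follows.

\begin{proof}
Let $k=\dim E$. Apply Theorem \ref{T:lsc} with $\chi=\iota$ to the rescalings of $X$ that converge to $E'$. Since $x$ is a density point of its chart, $n(x)<k$ would give $1\le C\eta$. So $n(x)\ge k$ if $\eta$ is small.

Along a subsequence the chart converges to a submetry $\f:E'\to E_x$. This is a Lipschitz surjection, so $n(x)=k$.

We claim that $\f$ is injective. It is $1$-Lipschitz and maps $B_R(o)$ onto $B_R(0)$. Balls of equal radius in $k$-dimensional normed spaces have the same measure $\mathcal H^k$. By the area inequality, almost every point of $B_R(0)$ has only one preimage in $B_R(o)$. Since $\f$ is open, two points of $B_R(o)$ with the same image would produce an open set of points with two preimages. As $R$ is arbitrary, the claim follows.

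Thus $\f$ is an isometry, and it is affine by the Mazur--Ulam theorem. In particular $E_x$ is $\eta$-close to $E$, and Proposition \ref{P:prop} applies.
\end{proof}

\begin{theorem}\label{T:max}
Let $(X,\sfd,\mm)$ satisfy $\CD^*(K,N)$. For almost every $x$, either of the following implies $x\in\cR$:
\begin{itemize}
\item[(1)] some tangent cone at $x$ admits a submetry onto a polyhedral space of dimension $k(x)$;
\item[(2)] every tangent cone at $x$ has polyhedral Cheeger norms almost everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
By Le Donne \cite{LD}, for almost every $x$ the set of metric tangent cones at $x$ is invariant under change of base point. It is also closed under rescaling and limits, so it contains the tangent cones of its elements. Fix such a regular point $x$. Let $\chi:Y\to E$ be a submetry from a tangent cone at $x$, with $\dim E=k(x)$.

{\bf Step 1: $\chi$ is a global chart.} Theorem \ref{T:CKS}, applied to $Y$, shows that the analytic dimension of $Y$ is at most $k(x)$ almost everywhere. We have $|\nabla(q\cdot\chi)|\equiv|q|$. So for almost every $y$ the linear map $q\mapsto d(q\cdot\chi)(y)$ is an isometry from $E^*$ onto $E_y^*$. Hence $(Y,\chi)$ is a chart and $E_y$ is isometric to $E$. In particular (2) implies (1). From now on $E$ is polyhedral.

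Theorem \ref{T:lsc} gives $n(x)\ge k(x)$, and Theorem \ref{T:CKS} gives the opposite inequality. So the preceding argument also applies to a blow-up $\f:Y\to E_x$. It shows that $(Y,\f)$ is a chart and that $E_x$ is isometric to $E$, hence polyhedral.

{\bf Step 2: the fibers are points.} With $\Phi_v$ as in \eqref{E:Phi} and $a\in E_x$, define $P_a(y):=\Phi_{a-\f(y)}(y)$. This is a Lipschitz retraction of $Y$ onto $\f^{-1}(a)$. Let $f$ be Lipschitz, and let $A$ be a Borel null set outside which $f$ is differentiable with respect to $\f$. By Fubini's theorem,
$$
\iint 1_A(P_a(y))\,da\,d\mm(y)=\iint1_A(\Phi_v(y))\,d\mm(y)\,dv=0 .
$$
Since $\f\circ P_a$ is constant, for almost every $a$ the slope of $f\circ P_a$ vanishes almost everywhere. By \eqref{E:PI}, $f$ is then constant on $\f^{-1}(a)$.

Taking countably many distance functions $f$, we find a fiber that is a single point. By Theorem \ref{T:split} all fibers are points. So $\f$ is an isometry, and Proposition \ref{P:prop} gives $x\in\cR$.
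\end{proof}

\begin{corollary}\label{C:gap}
Let $x\notin\cR$ be a regular point with $E_x$ polyhedral. Then every tangent cone at $x$ has topological dimension at least $n(x)+1$. In particular $n(x)\le N-1$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:split}, each tangent cone is homeomorphic to $E_x\times Z$ with $Z$ quasiconvex. By Proposition \ref{P:prop}, $Z$ is not a point, so it contains an arc. This proves the first claim. The second follows because the topological dimension of a tangent cone is at most its Hausdorff dimension, which is at most $N$.
\end{proof}

\end{document}
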